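\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmIntr}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Tc}{\mathcal{T}}
\newcommand{\SF}{\mathcal{SF}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\triv}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ab}{A^{*,*}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The special linear projective bundle theorem]{The special linear projective bundle theorem without inverting the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

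\begin{abstract}
Ananyevskiy computed the cohomology of the special linear Grassmannians $SGr(k,n)$ in an $SL$-oriented theory, assuming that the stable Hopf map $\eta$ is invertible and that $k(n-k)$ is even. We remove the first assumption for $k=2$. For example, every $SL$-oriented theory satisfies $\Ab(SGr(2,2m+1))\cong \Ab(pt)[e,x]/(e^m-\eta x,\,x^2)$, and there is a version for all symplectically oriented theories. For an arbitrary special linear bundle the projective bundle theorem becomes a long exact sequence whose connecting map is killed by $\eta$. The cohomology of $SGr(k,n)$ is free in all $SL$-oriented theories exactly when $\min(k,n-k)\le 2$. For invertible $\eta$ we remove the second assumption and treat special linear flag bundles of all ranks.
\end{abstract}

\maketitle

\section{Introduction.}

Chern classes in an oriented cohomology theory come from the projective bundle theorem. Panin and Walter \cite{PW1} showed that quaternionic projective spaces play the same part for symplectically oriented theories. Neither result needs anything beyond the orientation.

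The special linear counterpart is due to Ananyevskiy \cite{An1}. Let $SGr(k,n)$ be the variety of $k$-planes in $n$-space equipped with a generator of the determinant, and let $e$ be the Euler class of the tautological bundle. Working over a field of characteristic different from $2$, with an $SL$-oriented theory in which the stable Hopf map $\eta$ is invertible, he proved
\[
A^*(SGr(2,2m+1))\cong A^*(pt)[e]/(e^{2m}).
\]
He also treated $SGr(2,2m)$ and the bundles $SGr(2,E)$, and deduced a presentation of $A^*(SGr(k,n))$ for even $k(n-k)$. Inverting $\eta$ loses a great deal. It annihilates every oriented theory and turns hermitian $K$-theory into Witt theory.

Later work has mostly kept $\eta$ invertible or has dealt with a particular theory. Haution \cite{Ha1,Ha2} studied $\eta$-periodic theories over general base schemes and under a weaker orientation hypothesis. For ordinary Grassmannians, Wendt \cite{We} computed the Chow--Witt rings and Yang \cite{Ya} decomposed the Milnor--Witt motives. Hudson, Matszangosz and Wendt \cite{HMW} computed the Witt sheaf cohomology of all partial flag varieties of type $A$. Peng \cite{Pe} computed the $\eta$-inverted Milnor--Witt cohomology of Stiefel varieties.

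In the present paper we show that the special linear projective bundle theorem is the localization of a statement that holds for every $SL$-oriented theory, including hermitian $K$-theory, Milnor--Witt motivic cohomology and $MSL$. The base is a noetherian scheme as in Section~2, on which $2$ need not be invertible. Put $\rho=[-1]\in A^{1,1}(pt)$, and let $\varepsilon_m\in\{0,1\}$ be the parity of $m$.

\begin{thmIntr}
For every $SL$-oriented theory and $m\ge1$ we have
\begin{align*}
\Ab(SGr(2,2m+1))&\cong \Ab(pt)[e,x]/(e^m-\eta x,\ x^2),\\
\Ab(SGr(2,2m))&\cong \Ab(pt)[e,x]/(e^m-\eta ex,\ x^2+\varepsilon_m\rho e^{m-1}x),
\end{align*}
where $x$ has bidegree $(4m+1,2m+1)$ and $(4m-3,2m-1)$ respectively. In both cases the classes $e^i,xe^i$ with $0\le i<m$ form a basis.
\end{thmIntr}

\noindent Inverting $\eta$ gives back the formulas of \cite{An1}. In fact a symplectic orientation is enough, if $\eta$ is replaced by a certain power series $\theta(e)=\eta+\cdots$. This is Theorem~\ref{thm_symp} in Section~3, which also covers all symplectic bundles. It yields bases for the cohomology of the $SL_2$ flag varieties as well.

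For a general special linear bundle the cohomology need not be free over that of the base. In Section~4 we find the precise obstruction to the expected form of the answer.

\begin{thmIntr}
Let $A$ be $SL$-oriented, let $E$ be a special linear bundle of rank $n\ge 3$ over $X$, and put $m=[n/2]$. There is a natural long exact sequence
\[
\cdots\to\bigoplus_{i<m}\Ab(X)e^i\to \Ab(SGr(2,E))\to \bigoplus_{i<m}\Ab(X)\xrightarrow{\delta}\cdots
\]
with $\eta\delta=0$. The classes $1,e,\dots,e^{m-1}$ extend to a basis over $\Ab(X)$ if and only if $\delta=0$.
\end{thmIntr}

\noindent The bidegrees are given in Theorem~\ref{thm_rel}. In particular, the cohomology is free as soon as $\eta$ is not a zero divisor on $\Ab(X)$.

One would like to have a free answer for all $SGr(k,n)$ without inverting $\eta$. In Section~5 we show that there is none outside the range already covered.

\begin{thmIntr}
Over a field, $\Ab(SGr(k,n))$ is a free $\Ab(pt)$-module for all $SL$-oriented $A$ if and only if $\min(k,n-k)\le 2$.
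\end{thmIntr}

In Sections~6 and~7 we therefore invert $\eta$, and remove the parity assumption. For $d=(d_1,\dots,d_r)$ let $\SF_d(E)$ be the bundle of flags in $E$ with special linear subquotients $\Tc_i$ of ranks $d_i$. Let $V_l(E)$ be the bundle of $l$-frames in $E$.

\begin{thmIntr}
Let $A$ be $SL$-oriented with invertible $\eta$, and suppose that exactly $s\ge1$ of the $d_i$ are odd. Then $A^*(\SF_d(E))$ is obtained from $A^*(V_{s-1}(E))$ by adjoining the Pontryagin classes of all the $\Tc_i$ and the Euler classes of the $\Tc_i$ of even rank, subject to
\[
\prod p(\Tc_i)=p(E),\qquad e(\Tc_i)^2=p_{d_i/2}(\Tc_i).
\]
\end{thmIntr}

\noindent For instance, the variety $SGr(3,6)$, which \cite{An1} names as lying beyond its method, has cohomology $A^*(pt)[p_1,z]/(p_1^2,z^2)$ with $\deg z=5$. For a trivial bundle the answer has the shape found in \cite{HMW,Pe} for particular theories. One point is not proved in full generality. When at least three of the $d_i$ are odd, we show that all the odd generators square to zero only if $2$ is invertible on the base.

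\section{Preliminaries on orientations and classifying spaces.}

As in \cite{PW2}, $S$ is a noetherian scheme of finite Krull dimension with an ample family of line bundles. We write $pt=S$. Smooth schemes are smooth and quasi-projective over $S$. We fix a commutative monoid $A$ in $\SH(S)$ with a normalized symplectic orientation. If $A$ is called $SL$-oriented, this orientation is induced by a normalized special linear one.

Classes whose two degrees are even are central. Modules are left modules, bases are homogeneous, and power series rings consist of homogeneous series. A polynomial generator commutes with the coefficients according to the usual rule for its bidegree. We write $E^0$ for the complement to the zero section of a vector bundle $E$.

\begin{definition}
A \textit{space} is a quotient stack $X=[Y/G]$, where $Y$ is a smooth scheme and $G$ is a product of special linear and symplectic groups. Since $G$-torsors are Zariski locally trivial, $X$ is the motivic space of homotopy orbits. The category $\SH(X)$ is defined by descent, and pullback to $Y$ detects isomorphisms. The space $BG$ is equivalent to its usual geometric model \cite[\S4.2]{MV}.
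\end{definition}

We use the following standard facts.

(1) \textit{Thom classes and pushforwards.} By a Thom class of a bundle over a space we mean any class inducing Thom isomorphisms on all pullbacks. Two Thom classes differ by a unit. Symplectic bundles have canonical Thom classes \cite{PW2}. If $A$ is $SL$-oriented, the Milnor sequence provides a Thom class over $BSL_n$ that induces the given ones over schemes, and we fix such a class. We use multiplicativity of these classes only over schemes and over spaces whose cohomology embeds into that of a product of a scheme with spaces $BSp_{2r}$. There no $\lim^1$ terms occur.

A closed embedding $i$ with a Thom class of its normal bundle $N$ has a pushforward $i_*$ and a Gysin sequence. Pushforwards satisfy the projection formula and are compatible with composition and transversal base change. Moreover, $i^*i_*a=a\,e(N)$. If $i$ is the zero locus of a transversal section of $V$, and the Thom class of $N$ comes from $V$, then $i_*i^*a=a\,e(V)$. See \cite[\S4]{An1} and \cite[\S7]{PW1}. The deformation to the normal bundle is equivariant, so all this applies to spaces.

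(2) \textit{Borel classes} \cite{PW1,PW2}. For a symplectic bundle $F$ of rank $2m$ over $X$ put
\[
b_F(z)=z^m-b_1(F)z^{m-1}+\dots+(-1)^mb_m(F).
\]
The signs are chosen so that $b_m(F)=e(F)$. Let $HP(F)$ be the bundle of nondegenerate planes in $F$, and let $z$ be the Euler class of the tautological plane. Then $b_{F\perp F'}=b_Fb_{F'}$, and
\[
\Ab(HP(F))=\Ab(X)[z]/(b_F(z)),
\]
\[
\Ab(X\times BSp_{2m})=\Ab(X)[[b_1,\dots,b_m]].
\]
Write $H(V)=V\oplus V^\vee$ for the hyperbolic symplectic bundle. If $L\subset F$ is isotropic, then $F$ and $H(L)\perp L^\perp/L$ have $\A^1$-homotopic classifying maps. This follows by contracting a parabolic subgroup onto its Levi factor.

(3) \textit{Units.} We have $\Ab(\Gm\times X)=\Ab(X)\oplus[t]\Ab(X)$, where $t$ is the coordinate and $[t]$ has bidegree $(1,1)$. Scaling of $\A^1/\Gm$ by $t$ gives the class $\la t\ra=1+\eta[t]$. The Milnor--Witt relations \cite{Mo} hold over any base \cite{Dr}. In particular,
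\[
[t]^2=\rho[t]=[t]\rho,\qquad \la t^2\ra=1,\qquad \rho(1+\la-1\ra)=0,\qquad\eta(1+\la-1\ra)=0 .
\]
If $f\colon X\to\A^1$ is smooth, the boundary map in the Gysin sequence of $\{f=0\}$ sends $[f]a$ to $a|_{f=0}$ for every $a\in\Ab(X)$.

\smallskip
A special linear bundle $U$ of rank $2$ is the same as a symplectic bundle of rank $2$, and we identify $U^\vee$ with $U$. Write $U_t$ for $U$ with its form multiplied by a unit $t$. Put $e=e(U)$ and $\bar e=e(U_{-1})$. The diagonal of $U\perp U_{-1}$ is Lagrangian, so
\begin{equation}\label{eq_HU}
b_{H(U)}(z)=(z-e)(z-\bar e).
\end{equation}

\begin{lemma}\label{lem_theta}
There is a series $\theta(e)\in\Ab(pt)[[e]]$ with constant term $\eta$ such that $e(U_t)=e\,(1+\theta(e)[t])$. If $A$ is $SL$-oriented, then $\theta(e)=\eta$.
\end{lemma}
\begin{proof}
Over $\Gm\times BSL_2$ the Thom classes of $U_t$ and $U$ differ by a unit that equals $1$ at $t=1$. Write this unit as $1+\theta(e)[t]$. For trivial $U$ the matrix $\operatorname{diag}(t,1)$ is an isomorphism $U_t\to U$, so the unit restricts to $\la t\ra$. In the $SL$-oriented case, multiplying the orientation of any bundle $E$ by $t$ multiplies its Thom class by $\la t\ra$ \cite[Lemma~7.3]{An3}. Indeed, in $E\oplus\triv$ the factor $t$ can be moved to the second summand.
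\end{proof}

\begin{rem}
The coefficients of $\theta$ are motivic analogues of Ray's elements in symplectic cobordism \cite{Ra}. For invertible $\eta$, compare the framed involutions of Huang \cite{Hu}.
\end{rem}

\begin{definition}
Let $\pi\colon Y\to X$ be a fibre bundle. Classes $a_i\in\Ab(Y)$ form a \textit{relative basis} if they induce an isomorphism $\bigoplus\Sigma^{-\deg a_i}A\to\pi_*A$ in $\SH(X)$.
\end{definition}

A relative basis is a basis of $\Ab(Y)$ over $\Ab(X)$. The condition can be checked on an open cover of $X$, or after pullback to a Zariski locally trivial torsor over $X$.

\begin{lemma}\label{lem_univ}
Let $G=Sp_{2m}$, or let $G=SL_n$ and $A$ be $SL$-oriented. Let $Y$ be a smooth $G$-scheme and $a_1,\dots,a_r\in\Ab([Y/G])$. Suppose that for every smooth $T$ these classes form a basis of $\Ab(T\times[Y/G])$ over $\Ab(T\times BG)$. Then they form a relative basis for the $Y$-bundle associated with any $G$-torsor over a space.
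\end{lemma}
\begin{proof}
Call a space $X$ over $BG$ good if the $a_i$ form a basis over $\Ab(X)$ for the cohomology of the associated bundle. If $X$ is good and $V\to X$ has a Thom class, then $V^0$ is good, by the Gysin sequences and the five lemma. For the tautological bundles over $BSp_{2j}$ and $BSL_j$, the space $V^0$ is $BSp_{2j-2}$ and $BSL_{j-1}$ respectively, up to an affine space bundle. By descending induction on $j$, every smooth $T$ with the trivial torsor is good. Hence the $a_i$ form a relative basis for $Y\to pt$. The general case follows by local triviality.
\end{proof}

\section{Planes in a symplectic bundle.}

\begin{definition}
For a vector bundle $E$ over $X$, let $SGr(2,E)$ be the bundle of pairs $(U,\lambda)$, where $U\subset E$ is a plane and $\lambda$ generates $\det U$. We write $U$ for the tautological special linear bundle, and put $e=e(U)$ and $M(E)=\Ab(SGr(2,E))$.
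\end{definition}

The embedding $i\colon SGr(2,E)\to SGr(2,E\oplus\triv)$ is the zero locus of a transversal section of $U^\vee\cong U$. Contraction of $\lambda$ with the last coordinate makes the complement an affine bundle over $E^0$. So there is an exact sequence
\begin{equation}\label{eq_Gysin}
\cdots\to M(E)\xrightarrow{i_*}M(E\oplus\triv)\to\Ab(E^0)\to\cdots,
\end{equation}
and both $i^*i_*$ and $i_*i^*$ are multiplication by $e$. This is the sequence on which the induction in \cite{An1} is based.

For a symplectic bundle $(F,\omega)$ we identify $HP(F)$ with the locus $\omega(\lambda)=1$ in $SGr(2,F)$. We also use the polynomial
\[
\Delta_F(z,w)=\frac{b_F(z)-b_F(w)}{z-w}.
\]

\begin{theorem}\label{thm_symp}
Let $A$ be symplectically oriented and let $F$ be a symplectic bundle of rank $2m\ge2$ over $X$. Let $E=F\oplus\triv^c$ with $c\in\{0,1\}$. There is a natural class $x=x_E\in M(E)$ of bidegree $(4(m+c)-3,\,2(m+c)-1)$ that vanishes on $HP(F)$ and has the following properties.
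\begin{enumerate}
\item The classes $e^i,xe^i$ with $0\le i<m$ form a relative basis for $SGr(2,E)\to X$.
\item We have
\[
b_F(e)=e^{1-c}\theta(e)x,\qquad b_F(\bar e)x=0,\qquad x^2=-\rho\,e^c\Delta_F(e,\bar e)\,x.
\]
\item We have $x_{F\oplus\triv}=i_*x_F$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the universal bundle over $BSp_{2m}$. The construction commutes with change of $S$, so Lemma~\ref{lem_univ} then gives the general case. Put
\[
R=\Ab(pt)[[b_1,\dots,b_m]],\qquad P=\Ab(pt)[[e,b_1',\dots,b'_{m-1}]].
\]
Thus $P=\Ab(BSL_2\times BSp_{2m-2})$. We denote the tautological bundles over this product by $U$ and $F'$.

\textbf{The nondegenerate locus.} The function $t=\omega(\lambda)$ on $SGr(2,F)$ is smooth. Let $Z$ be its zero locus and $O$ the complement. Over $O$ we have $F=U_t\perp F'$ with $F'=U^\perp$. Hence
\[
O=\Gm\times BSL_2\times BSp_{2m-2},\qquad \Ab(O)=P\oplus[t]P .
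\]
Let $P_\pm$ be $P$ with the $R$-algebra structure given by $U_{\pm1}\perp F'$. The relation $[t]^2=[t]\rho$ shows that $[t]a=[t]\,a|_{t=-1}$ for all $a\in\Ab(O)$. So we have an exact sequence of $R[e]$-modules
\[
0\to[t]P_-\to\Ab(O)\xrightarrow{t=1}P_+\to0 .
\]

Both $P_+$ and $P_-$ are the cohomology of $HP(F)$. They have the $R$-bases $e^i$ and $\bar e^{\,i}$ respectively, with $0\le i<m$. Since $\bar e=\la-1\ra e+\cdots$, the $e^i$ form a basis of $P_-$ modulo $(b_1,\dots,b_m)$. As $R$ is complete, they form a basis of $P_-$ as well.

\textbf{The isotropic locus.} For $m=1$ the space $Z$ is empty. For $m\ge2$ it classifies the stabilizer of an oriented isotropic plane. It is therefore equivalent to $BSL_2\times BSp_{2m-4}$, with $F=H(U)\perp F''$. The latter bundle is homotopic to $U_{-1}\perp U\perp F''$. So the substitution $F'=U\perp F''$ defines a homomorphism of $R[e]$-algebras
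\[
r\colon P_-\to\Ab(Z)=\Ab(pt)[[e,b''_1,\dots,b''_{m-2}]],
\]
which sends $b_{F'}(z)$ to $(z-e)b_{F''}(z)$. Divide $b_{F'}(z)$ by $z-e$. The class $e$, the nonleading coefficients of the quotient and the remainder $b_{F'}(e)$ form a system of power series generators of $P$. Hence $r$ is onto, and its kernel is generated by $b_{F'}(e)$, which is not a zero divisor. This also holds for $m=1$, with $b_{F'}=1$.

\textbf{The case $c=0$.} Consider the boundary map $\partial\colon\Ab(O)\to\Ab(Z)$. Every $a\in P_-$ has the form $g(e)$ with $g\in R[z]$. The class $g(e)$ is defined on all of $SGr(2,F)$, so
\[
\partial([t]a)=g(e)|_Z=r(a).
\]
Thus $\partial$ is onto, and $M(F)$ embeds into $\Ab(O)$ as the kernel of $\partial$. Moreover, $M(F)\cap[t]P_-=[t]b_{F'}(e)P_-$. Define $x\in M(F)$ by
\begin{equation}\label{eq_x}
x|_O=-[t]\,b_{F'}(e).
\end{equation}
The kernel of $M(F)\to P_+$ has the $R$-basis $xe^i$, $0\le i<m$, while the $e^i$ map to a basis of $P_+$. This proves (1).

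The relations can be checked on $O$. First,
\[
b_F(e)=(e-e(U_t))\,b_{F'}(e)=e\,\theta(e)x.
\]
In $P_-$ we have $b_F(z)=(z-\bar e)b_{F'}(z)$. Hence $b_F(\bar e)=0$ and $b_{F'}(e)=\Delta_F(e,\bar e)$ there. This gives $b_F(\bar e)x=0$ and
\[
x^2=\rho[t]b_{F'}(e)^2=-\rho\Delta_F(e,\bar e)x.
\]

\textbf{The case $c=1$.} Since $\Ab(F^0)=R/(b_m)$, the sequence \eqref{eq_Gysin} becomes
\[
0\to M(F)\xrightarrow{i_*}M(F\oplus\triv)\to R/(b_m)\to0 .
\]
So $b_m=i_*y_F$ for a unique $y_F\in M(F)$, and
\[
M(F\oplus\triv)\cong (R\oplus M(F))/R\cdot(b_m,-y_F).
\]
Applying $i^*$ gives $ey_F=b_m$. Write $b_F(z)=zq(z)+(-1)^mb_m$. The class $e$ is not a zero divisor in $M(F)\subset\Ab(O)$, so the first relation in $M(F)$ yields
\begin{equation}\label{eq_y}
(-1)^my_F=\theta(e)x_F-q(e).
\end{equation}
Here $q$ is monic of degree $m-1$, and $\theta(e)x_F$ is a combination of the $x_Fe^i$. The relation $(b_m,-y_F)$ therefore eliminates the basis element $e^{m-1}$ of $M(F)$. What remains is the basis
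\[
1,\qquad i_*(e^j)=e^{j+1}\quad(j\le m-2),\qquad i_*(x_Fe^j)=xe^j\quad(j\le m-1),
\]
where $x=i_*x_F$. Applying $i_*$ to \eqref{eq_y} gives $b_F(e)=\theta(e)x$. The other two relations follow from the projection formula, since $x^2=i_*(ex_F^2)$. Finally, $i^*x=ex_F$ vanishes on $HP(F)$.
\end{proof}

Write $x_n$ for the class $x$ of $\triv^n$, using the standard symplectic form on the first $2[n/2]$ coordinates.

\begin{cor}\label{cor_abs}
Let $A$ be symplectically oriented, $n\ge2$ and $m=[n/2]$. The ring $\Ab(SGr(2,n))$ has the basis $e^i,xe^i$, $0\le i<m$, where $x=x_n$. Its multiplication is determined by $xe^m=0$ and
\begin{align*}
e^m&=\theta(e)x,& x^2&=0&&\text{for }n=2m+1,\\
e^m&=e\,\theta(e)x,& x^2&=-\varepsilon_m\rho e^{m-1}x&&\text{for }n=2m.
\end{align*}
If $A$ is $SL$-oriented, the ring has the presentation stated in the introduction.
\end{cor}
\begin{proof}
Here $b_F(z)=z^m$. Since $\bar e$ is $e$ times a unit with constant term $\la-1\ra$, we get $xe^m=0$ and
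\[
\Delta_F(e,\bar e)x=\sum_{j<m}\la-1\ra^je^{m-1}x.
\]
Now use $\rho(1+\la-1\ra)=0$.

Suppose that $\theta=\eta$. Then $xe^m=0$ follows from the other two relations. This is clear for odd $n$. For even $n$ they give $(1+\varepsilon_m\eta\rho)xe^m=0$, and $1+\eta\rho=\la-1\ra$ is a unit. So the ring presented in the introduction is spanned by the basis above.
\end{proof}

We next extend the bases to the $SL_2$ flag varieties. For $2a<n$ put $\SF^a=SL_n/(SL_2^a\times SL_{n-2a})$. It carries planes $U_1,\dots,U_a$ with Euler classes $e_1,\dots,e_a$. The inclusion $U_1\oplus\dots\oplus U_a\subset\triv^n$ defines a map
\[
HP(U_1\perp\dots\perp U_a)\to SGr(2,n).
\]
Let $\xi_a\in\Ab(\SF^a)$ be the coefficient of $z^{a-1}$ in the pullback of $x_n$.

\begin{cor}
Let $A$ be symplectically oriented and $m=[n/2]$. The products $\prod_{i=1}^a e_i^{j_i}\xi_i^{k_i}$ with $0\le j_i\le m-i$ and $k_i\in\{0,1\}$ form a basis of $\Ab(\SF^a)$ over $\Ab(pt)$.
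\end{cor}
\begin{proof}
Let $W$ and $F$ be independent universal symplectic bundles. Put $E'=F\oplus\triv^c$ and $E=(W\perp F)\oplus\triv^c$. The restriction of $x_E$ to $SGr(2,E')$ is $b_W(e)x_{E'}$. For $c=0$ this follows from \eqref{eq_x}, because restriction to $O$ is injective. For $c=1$ it then follows by transversal base change.

Over $SGr(2,E')$ consider the pullback of $x_E$ to $HP(W\perp U)$. It vanishes on $HP(W)$, so it equals $w\,b_W(z)$ for some $w\in M(E')$. Restricting along the section given by $U$, and cancelling the non-zero-divisor $b_W(e)$, we find $w=x_{E'}$.

Up to an affine bundle, $\SF^a\to\SF^{a-1}$ is a bundle with fibre $SGr(2,n-2a+2)$. By the above, $\xi_a$ restricts to $x_{n-2a+2}$ on the fibre over the base point. Pull the bundle back to $SL_n$, where it becomes trivial. The classes $e_a^j,\xi_ae_a^j$ with $j\le m-a$ are expressed in the standard relative basis by a matrix over $\Ab(SL_n)$. The value of this matrix at $1\in SL_n$ is the identity.

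A class vanishing at $1$ vanishes on every open set over which the tautological matrix is a product of elementary matrices. Finitely many such sets cover $SL_n$, so these classes form a nilpotent ideal. The matrix is therefore invertible, and we obtain a relative basis for $\SF^a\to\SF^{a-1}$. Induction on $a$ finishes the proof.
\end{proof}

\section{Special linear projective bundle theorem.}

In this section $A$ is $SL$-oriented. Thus $\theta=\eta$ and $\bar e=\la-1\ra e$. We embed a special linear bundle $E$ into $H(E)$ and use Theorem~\ref{thm_symp} to construct a trace on $M(E)$.

\begin{lemma}\label{lem_thom}
Let $U$ and $V$ be special linear bundles over a space $X$, with $U$ of rank $2$. Then $\Hom(U,V)$ has a Thom class whose Euler class is $b_{H(V)}(e(U))$.
\end{lemma}
\begin{proof}
Let $\Tc$ be the tautological plane over $HP(U\perp H(V))$, and put $z=e(\Tc)$. The bundle $\Hom(\Tc,V)$ is special linear. Over $HP(H(V))$ the projection $\Tc\to V$ is a nowhere vanishing section of it, because $V^\vee$ is isotropic. Hence
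\[
e(\Hom(\Tc,V))=u\,b_{H(V)}(z)
\]
for some $u\in A^{0,0}(X)$. If $U$ and $V$ are trivial and $V$ has rank $r$, then $b_{H(V)}(z)=z^r$, and the Euler class is $z^r$ times a unit. So $u$ is locally a unit, hence a unit. Divide the Thom class by $u$ and restrict along the section given by $U$.
\end{proof}

\begin{definition}
Let $E$ be the universal bundle over $BSL_n$, $n\ge3$. Suppose that $n$ is odd. The embedding
\[
\iota\colon SGr(2,E)\to SGr(2,H(E))
\]
is the zero locus of a transversal section of $\Hom(U,E^\vee)$. Define $\iota_*$ by the Thom class of Lemma~\ref{lem_thom}. The \textit{trace} $\tr_E(a)$ of $a\in M(E)$ is the coefficient of $x_{H(E)}e^{n-1}$ in $\iota_*a$, with respect to the basis of Theorem~\ref{thm_symp}. For even $n$ put $\tr_E=\tr_{E\oplus\triv}\circ i_*$.
\end{definition}

The trace lowers the bidegree by $(4n-7,2n-3)$. Let $\pi$ be the projection of $SGr(2,E)$ to $BSL_n$. Since we used a relative basis, the trace is induced by an $A$-linear morphism from $\pi_*A$ to a shift of $A$ in $\SH(BSL_n)$. It is thus defined for every special linear bundle of rank $n$.

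\begin{lemma}\label{lem_trace}
Put $m=[n/2]$.
\begin{enumerate}
\item We have $\tr_E(e^j)=\eta d_j$ for central classes $d_j$, with $d_j=0$ for $j<n-2$ and $d_{n-2}=1$.
\item For $E=\triv^n$ the trace of $\tau_n=x_ne^{m-1}$ is a unit.
\end{enumerate}
\end{lemma}
\begin{proof}
For even $n$ we have $i_*e^j=e^{j+1}$ and $i_*\tau_n=\tau_{n+1}$. So we may assume that $n$ is odd.

(1) We have $H(E^\vee)\cong H(E)$. By Theorem~\ref{thm_symp},
\[
\iota_*(e^j)=b_{H(E)}(e)\,e^j=\eta\,x_{H(E)}e^{j+1}.
\]
Let $d_j$ be the coefficient of $x_{H(E)}e^{n-1}$ in $x_{H(E)}e^{j+1}$.

(2) We first show that $i_*\tau_{2l+1}$ is a unit multiple of $\tau_{2l+2}$ for $l\ge1$. The class $i^*x_{2l+2}$ vanishes on $HP(\triv^{2l})$, so it is a combination of the $x_{2l+1}e^j$. Thus $e^{l-1}i^*x_{2l+2}=u\tau_{2l+1}$ with $u\in A^{0,0}(pt)$. Applying $i_*$ gives $\tau_{2l+2}=u\,i_*\tau_{2l+1}$. As $\tau_{2l+2}$ is a basis element, $u$ is a unit.

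Consequently, the pushforward along the standard embedding of $SGr(2,n)$ into $SGr(2,2n)$ sends $\tau_n$ to a unit multiple of $\tau_{2n}$. The embedding $\iota$ differs from the standard one by an element of $SL_{2n}(\Z)$. This element is a product of elementary matrices, so it acts trivially on cohomology. The two Thom classes differ by a unit $v\in M(\triv^n)$. Since $e\tau_n=x_n\tau_n=0$, we have $v\tau_n=v_0\tau_n$, where the unit $v_0$ is the value of $v$ at a point of $HP(\triv^{2m})$.
\end{proof}

\begin{theorem}\label{thm_rel}
Let $A$ be $SL$-oriented, $n\ge3$ and $m=[n/2]$. For special linear bundles $E$ of rank $n$ over smooth schemes $X$ there is a natural long exact sequence
\begin{multline*}
\cdots\to\bigoplus_{j=0}^{m-1}A^{*-4j,*-2j}(X)\xrightarrow{\alpha}\Ab(SGr(2,E))\xrightarrow{\beta}\\
\bigoplus_{i=0}^{m-1}A^{*+4i-4n+7,\,*+2i-2n+3}(X)\xrightarrow{\delta}\bigoplus_{j=0}^{m-1}A^{*+1-4j,*-2j}(X)\to\cdots
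\end{multline*}
in which $\alpha=(1,e,\dots,e^{m-1})$, the map $\beta$ is $\Ab(X)$-linear, and $\eta\delta=0$.
\end{theorem}

\begin{proof}
Let $E$ be the universal bundle. We construct a distinguished triangle
\[
L\xrightarrow{\alpha}\pi_*A\xrightarrow{\beta}N\xrightarrow{\delta}\Sigma^{1,0}L
\]
in $\SH(BSL_n)$, where $L$ and $N$ are the indicated sums of shifts of $A$. Evaluating it on $X\to BSL_n$ gives the sequence.

\textbf{Two classes for even $n$.} The space $SGr(2,E)$ is equivalent to $BSL_2\times BSL_{n-2}$. Hence $e$ is not a zero divisor in $M(E)$, and $i_*$ is injective. The classes $e(E)$ and $e(E^\vee)$ vanish on $E^0$. By \eqref{eq_Gysin} there are unique $y,y'\in M(E)$ with
\[
i_*y=e(E),\qquad i_*y'=e(E^\vee).
\]
Lemma~\ref{lem_trace}(1) for $E\oplus\triv$ gives
\begin{equation}\label{eq_ye}
\tr(ye^j)=\tr(y'e^j)=0\qquad(0\le j\le n-2).
\end{equation}

Put $Q=E/U$. The product of the Thom classes of $E$ and $E^\vee$ is a Thom class of $H(E)$. So, up to a unit of $A^{0,0}(BSL_n)$, the class $e^2yy'=e(E)e(E^\vee)$ equals
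\[
b_n(H(E))=e\bar e\,b_{n-2}(H(Q)).
\]
Thus $yy'=u\,b_{n-2}(H(Q))$ for a unit $u\in A^{0,0}(BSL_n)$. By \eqref{eq_HU},
\[
b_{n-2}(H(Q))=\sum_{j=0}^{n-2}(-1)^jb_{n-2-j}(H(E))\Big(\sum_{l=0}^j\la-1\ra^l\Big)e^j .
\]
Only the term $j=n-2$ contributes to the trace. As $n$ is even and $\eta\la-1\ra=-\eta$, we obtain
\begin{equation}\label{eq_yy}
\tr(yy')=u\eta .
\end{equation}

Over $BSp_{2m}$ the class $e(E)$ is a unit multiple of $b_m$, so $y$ is the same multiple of $y_F$. By \eqref{eq_y}, for the trivial bundle $y$ equals $e^{m-1}-\eta x_n$ up to a unit of $A^{0,0}(pt)$. Corollary~\ref{cor_abs} gives
\begin{equation}\label{eq_yx}
e\,(e^{m-1}-\eta x_n)=0,\qquad (e^{m-1}-\eta x_n)\,x_n=\la-1\ra^m\tau_n .
\end{equation}

\textbf{The triangle.} Put $c_i=e^i$ for $0\le i<m$, except that $c_{m-1}=y$ when $n$ is even. Define
\[
\beta(a)=(\tr(ac_i))_{0\le i<m}.
\]
By Lemma~\ref{lem_trace}(1) and \eqref{eq_ye}, we have $\beta(e^j)=0$ for $j<m$. An $A$-linear morphism out of $L$ is determined by its values on the generators, so $\beta\alpha=0$. Choose a factorization $\bar\beta\colon Cone(\alpha)\to N$ of $\beta$.

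To see that $\bar\beta$ is an isomorphism, we may pull back to $pt$. There $Cone(\alpha)$ is free on the classes $x_ne^j$, $j<m$, by Theorem~\ref{thm_symp}. The matrix of $\bar\beta$ is $(\tr(x_ne^jc_i))$. Its entries vanish for $i+j\ge m$ and are units for $i+j=m-1$, by Corollary~\ref{cor_abs}, Lemma~\ref{lem_trace}(2) and \eqref{eq_yx}. So the matrix is invertible, and we get the triangle.

\textbf{The equality $\eta\delta=0$.} Apply $\beta$ to the classes $e^m,\dots,e^{n-2}$, together with $y'$ if $n$ is even. These are $m$ classes in all. The resulting matrix has the form $\eta D$.

For odd $n$ we may take $D=(d_{i+j})$, with $0\le i<m$ and $m\le j\le n-2$. This matrix has ones on the antidiagonal and zeros above it. For even $n$, by \eqref{eq_ye} and \eqref{eq_yy}, we may take the direct sum of such a matrix of size $m-1$ and the unit $u$. In both cases $D$ is invertible.

Hence, over every $X$, the image of $\beta$ contains all multiples of $\eta$. The morphism $\delta$ commutes with $\eta$ and $\delta\beta=0$, so $\eta\delta=0$.
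\end{proof}

\begin{definition}
Fix the triangle of the proof. Let $o_{ij}(E)$ be the $j$-th component of the image under $\delta$ of the $i$-th standard generator. It is a characteristic class in $A^{2l,l}(X)$, where $l=2(n-i-j)-3$, and it is killed by $\eta$.
\end{definition}

\begin{cor}
The classes $1,e,\dots,e^{m-1}$ extend to a basis of $\Ab(SGr(2,E))$ over $\Ab(X)$ if and only if all $o_{ij}(E)$ vanish. In that case $\delta=0$, and there is such a basis with $2m$ elements. This holds whenever $\eta$ is not a zero divisor on $\Ab(X)$.
\end{cor}
\begin{proof}
If the classes extend to a basis, then $\alpha$ is injective, so $\delta=0$. If the $o_{ij}(E)$ vanish, then the standard generators lie in the image of the linear map $\beta$. The sequence is then short exact and split.
\end{proof}

\begin{rem}
The obstruction does occur. In motivic cohomology, let $l$ be the odd number among $n-1$ and $n$. Then
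\[
0=c_l(E/U)=\sum_j(-1)^jc_{l-2j}(E)e^j,
\]
and $c_1(E)=0$. So $\alpha$ has a kernel as soon as some odd Chern class of $E$ is nonzero. For $n=3$ we have $SGr(2,E)=(E^\vee)^0$, and the kernel of $\alpha$ is generated by $e(E^\vee)$. In this case the equality $\eta\delta=0$ is the result of \cite{An3} that $\eta$ kills the Euler class of a bundle of odd rank.
\end{rem}

\section{Special linear Grassmannians of higher rank.}

\begin{theorem}
Let $S$ be the spectrum of a field and $0<k<n$. If $\min(k,n-k)\le2$, then $\Ab(SGr(k,n))$ is free over $\Ab(pt)$ for every symplectically oriented $A$. Otherwise $CH^*(SGr(k,n))$ has nonzero torsion, and freeness fails for integral motivic cohomology.
\end{theorem}
\begin{proof}
By duality we may assume $k\le n-k$. The variety $SGr(1,n)=\A^n-\{0\}$ is a motivic sphere, and the case $k=2$ is Corollary~\ref{cor_abs}.

Let $k\ge3$. The motivic cohomology groups $H^{p,q}$ of a smooth variety vanish for $p>2q$. Those of a field vanish for $p\ge 2q$, apart from $H^{0,0}=\Z$. So if there were a basis, its elements on the line $p=2q$ would form a $\Z$-basis of the Chow ring. It therefore suffices to find torsion in
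\[
CH^*(SGr(k,n))=CH^*(Gr(k,n))/(c_1).
\]

Suppose there is none, and put $D=k(n-k)$. By the hard Lefschetz theorem, multiplication by $c_1$ is injective on $CH^j(Gr(k,n))$ for $2j<D$. Its cokernel is torsion free, so it remains injective modulo every prime $p$. Hence $c_1^q\not\equiv0\pmod p$ whenever $2q\le D+1$.

On the other hand, the Chern roots $\gamma_i$ on the full flag variety satisfy $\gamma_i^n=0$. Pullback to the flag variety is split injective. So if $q\ge n$ is a power of $p$, then
\[
c_1^q\equiv\sum\gamma_i^q=0\pmod p .
\]
This is the analogue of the familiar bound on the height of $w_1$ in a real Grassmannian \cite{St}. It follows that there is no prime power $q$ with $n\le q\le(D+1)/2$.

We have $(D+1)/2\ge(3n-8)/2$. For $n\ge25$, Nagura's theorem \cite{Na} gives a prime between $n$ and $6n/5$, a contradiction. For $9\le n\le 24$ one of $9,11,13,16,19,25$ lies in the interval. For $(k,n)=(4,8)$ take $q=8$.

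This leaves $k=3$ and $n=6,7,8$. Here the Chow ring is
\[
\Z[c_2,c_3]/(h_{n-2},h_{n-1},h_n),\qquad \sum h_j=(1+c_2+c_3)^{-1}.
\]
We have $h_5=2c_2c_3$ and $h_7=-3c_2^2c_3$. Thus $CH^5=\Z/2$ for $n=6,7$, and $CH^7=\Z/3$ for $n=8$.
\end{proof}

\section{Inverting the stable Hopf map.}

From now on $A$ is $SL$-oriented and $\eta$ is invertible in $\Ab(pt)$. As in \cite{An1}, we move all classes to weight zero by powers of $\eta$ and write $A^*=A^{*,0}$. This theory is graded commutative, and $\la-1\ra=-1$. The Pontryagin classes are $p_j(E)=(-1)^jb_{2j}(H(E))$, of degree $4j$. We put $p(E)=\sum p_j(E)$. In rank $2$, \eqref{eq_HU} gives $p(U)=1+e^2$.

\begin{definition}
Put $P_1=\Z$ and
\[
P_{2m+1}=\Z[p_1,\dots,p_m],\qquad P_{2m}=\Z[p_1,\dots,p_m,e]/(e^2-p_m).
\]
For a sequence $d=(d_1,\dots,d_r)$ of positive integers with sum $n$, put $P_d=\bigotimes P_{d_i}$. Let $P_n\to P_d$ send $p$ to the product of the total classes $p$ of the factors. For even $n$, let it send $e$ to the product of the classes $e$, taken to be zero for odd $d_i$.
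\end{definition}

If at most one $d_i$ is odd, then $P_n\subset P_d$ is a finite extension of graded polynomial rings. So $P_d$ is free over $P_n$. The next proposition is essentially contained in \cite{An1} when $S$ is a field of characteristic different from $2$. We derive it over $S$.

\begin{proposition}\label{prop_max}
For every space $X$, the ring $A^*(X\times BSL_n)$ is the power series completion of $A^*(X)\otimes P_n$. If at most one $d_i$ is odd, then every special linear bundle $E$ of rank $n$ over $X$ satisfies
\[
A^*(\SF_d(E))=A^*(X)\otimes_{P_n}P_d .
\]
\end{proposition}
\begin{proof}
For a symplectic bundle $F$ we have $y_F=e(F/U)$. Indeed, in the universal case both classes give $b_m$ when multiplied by the non-zero-divisor $e$.

Let $n\ge3$. By Corollary~\ref{cor_abs} and \eqref{eq_y}, the classes $1,e,\dots,e^{n-2}$, together with $e(E/U)$ for even $n$, form a relative basis for $SGr(2,E)$ when $E$ is trivial. The condition is local, so this holds for all $E$.

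Iterating, we see that restriction from $X\times BSL_n$ to $X\times BSL_2^{[n/2]}$ is injective. On the latter space one checks that $p$ and $e$ are multiplicative, that $p_j=0$ for $2j>n$, that $e=0$ in odd rank, and that $e^2=p_m$ in rank $2m$.

Write $\widehat P_n$ and $\widehat P_d$ for the completions with coefficients in $A^*(X)$. The first claim is known for $n\le2$. By induction we have homomorphisms
\[
\widehat P_n\to A^*(X\times BSL_n)\to A^*(X\times BSL_2\times BSL_{n-2})=\widehat P_{(2,n-2)} .
\]
The last ring is free over the middle one on the basis above. The same $2[n/2]$ elements span $P_{(2,n-2)}$ over $P_n$, by the relations $p(E/U)=p(E)/(1+e^2)$ and $e\cdot e(E/U)=e(E)$. This extension has degree $2[n/2]$, so they form a basis. Thus the last ring is free over $\widehat P_n$ on the same basis, and the first map is bijective.

It follows that $A^*(X\times\prod BSL_{d_i})=\widehat P_d$. The second claim follows by applying Lemma~\ref{lem_univ} to a basis of $P_d$ over $P_n$.
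\end{proof}

We turn to the Stiefel bundles $V_l(E)$ of $l$-tuples of linearly independent vectors. For a map $Y\to X$ we write $A^*(X,Y)$ for the cohomology of its cone.

\begin{lemma}\label{lem_V2}
Let $E$ be a special linear bundle of rank $2j+1\ge3$ over a space $X$. Then $A^*(X,V_2(E))$ is a free $A^*(X)$-module on a natural class of degree $4j$, whose image in $A^*(X)$ is $p_j(E)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop_max}, $A^*(E^0)$ has the basis $1,y$, where $y=e(E/\triv)$ and $y^2=p_j(E)$. Up to an affine bundle, $V_2(E)$ is $(E/\triv)^0$. So $A^*(E^0,V_2(E))$ has the $A^*(X)$-basis $th,\,y\cdot th$, where $th$ is the Thom class of $E/\triv$. The boundary map of the triple,
\[
A^*(E^0,V_2(E))\to A^{*+1}(X,E^0)=A^*(E^0)/A^*(X),
\]
sends $th$ to the free generator $y$ and sends $y\cdot th$ to zero. The required class is the unique lift of $y\cdot th$.
\end{proof}

Thus, if the quotient of $E$ by a frame has odd rank, the cohomology of the Stiefel bundle is given by successive Gysin sequences. The first is that of $e(E)$ when the rank of $E$ is even. The others are those of the highest Pontryagin classes of $E$.

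Put $Y_l=SL_n/SL_l$, an affine bundle over $V_{n-l}(\triv^n)$. Let $1\le j<n/2$. By Proposition~\ref{prop_max}, $p_j$ lifts uniquely to $A^{4j}(BSL_n,BSL_{2j-1})$. Its pullback to $A^{4j}(pt,Y_{2j-1})$ is the boundary of a unique reduced class
\[
z_j\in A^{4j-1}(Y_{2j-1}).
\]
For even $n$, let $z\in A^{n-1}(Y_{n-1})$ be the standard generator of the reduced cohomology of $Y_{n-1}\simeq\A^n-\{0\}$.

\begin{proposition}\label{prop_Stiefel}
Let $2q+1\le n$. Consider the classes $z_j$ with $q<j<n/2$, together with $z$ if $n$ is even. Their square-free products form a relative basis for $Y_{2q+1}\to pt$. We have $z^2=0$. If $2$ is invertible on $S$, then also $z_j^2=0$.
\end{proposition}
\begin{proof}
The space $\A^n-\{0\}$ is a simplicial suspension for $n\ge2$, so $z^2=0$.

Up to an affine bundle, $Y_{2j-1}\to Y_{2j+1}$ is $V_2$ of the tautological bundle of rank $2j+1$. The boundary of $z_j$ in $A^{4j}(Y_{2j+1},Y_{2j-1})$ is the pullback of the unique lift of $p_j$ to $A^{4j}(BSL_{2j+1},BSL_{2j-1})$. It is therefore the generator of Lemma~\ref{lem_V2}. Hence $1,z_j$ is a basis of $A^*(Y_{2j-1})$ over $A^*(Y_{2j+1})$. The same holds after multiplying by any smooth scheme, which proves the first claim.

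In particular, $A^*(Y_{2q+1})$ embeds into $A^*(SL_n)$, and we may compute $z_j^2$ there. The $z_j$ are compatible with $SL_n\subset SL_{n+1}$, so we may assume that $n$ is odd.

On $SL_n=\Omega BSL_n$ the class $z_j$ is obtained by looping $p_j$. It is therefore primitive. Its degree is odd, so $z_j^2$ is primitive too. Comparing coefficients in the basis of $A^*(SL_n\times SL_n)$ shows that a primitive class is linear in the $z_i$. Hence
\[
z_j^2=\sum_i a_iz_i,\qquad a_i\in A^{8j-4i-1}(pt).
\]

First let $A=MSL[\eta^{-1}]$ over $\Z[1/2]$. By Bachmann \cite[\S5]{Ba}, its homotopy sheaves form a polynomial algebra over the Witt sheaf on generators of degrees $4,8,12,\dots$. The base has Nisnevich cohomological dimension at most $1$. So $A^l(pt)=0$ unless $l\equiv0,1\pmod4$, and all $a_i$ vanish.

For a general $A$ there is a morphism $MSL\to A$ that preserves Thom classes and is multiplicative on the cohomology of smooth schemes; see \cite[Theorem~5.9]{PW2} and \cite[\S4]{An2}. It preserves the Pontryagin classes, and hence the $z_j$. So $z_j^2=0$ whenever $S$ is a scheme over $\Z[1/2]$.
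\end{proof}

\section{Cohomology of the partial flags.}

Since $\eta$ is invertible, $1$ and $\la t\ra$ form a basis of $A^*(\Gm\times Y)$ over $A^*(Y)$. If $\Gm$ acts on $Y$, write the pullback of $a\in A^*(Y)$ along the action as $a_0+\la t\ra a_1$. The identity $\la tt'\ra=\la t\ra\la t'\ra$ shows that $a=a_0+a_1$ defines a natural $\Z/2$-grading on $A^*(Y)$. Compare the splitting of $\Gm$-torsors in \cite[\S2]{Ha1}. We call $a$ \textit{invariant} if $a_1=0$.

\begin{lemma}\label{lem_inv}
Let $E$ be a special linear bundle of rank $n$ over a smooth scheme $X$, and let $n-l$ be odd and positive. Let $\Gm$ act on $V_l(E)$ by scaling one of the vectors. Then all classes in $A^*(V_l(E))$ are invariant.
\end{lemma}
\begin{proof}
The odd part of the grading satisfies Mayer--Vietoris on $X$, so we may assume that $E$ is trivial. By Proposition~\ref{prop_Stiefel}, $A^*(V_l(E))$ then embeds into $A^*(X\times SL_n)$. The action lifts to right multiplication by a diagonal matrix with entries $t$, $t^{-1}$ and ones. This matrix is a product of elementary matrices over $\Z[t,t^{-1}]$. Hence the action map is $\A^1$-homotopic to the projection.
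\end{proof}

Suppose that exactly $s\ge1$ of the $d_i$ are odd, and write $n=2q+s$. Over $V_{s-1}(E)$ the quotient of $E$ by the frame has rank $2q+1$ and the same Pontryagin classes as $E$. This makes $A^*(V_{s-1}(E))$ an algebra over $P_{2q+1}$. The product of the total Pontryagin classes makes $P_d$ a finite free algebra over $P_{2q+1}$.

\begin{theorem}\label{thm_flags}
In this notation, for every special linear bundle $E$ of rank $n$ over a smooth scheme $X$ there is a natural isomorphism of $A^*(X)$-algebras
\[
A^*(\SF_d(E))\cong A^*(V_{s-1}(E))\otimes_{P_{2q+1}}P_d .
\]
It identifies the generators of $P_d$ with the Pontryagin and Euler classes of the $\Tc_i$.
\end{theorem}
\begin{proof}
Put $d'_i=2[d_i/2]$ and $V=V_{s-1}(E)$. Let $W$ be the scheme of decompositions of special linear bundles
\[
E=\bigoplus_i\Tc_i,\qquad
\Tc_i=\Tc_i'\ \ (d_i\text{ even}),\qquad \Tc_i=\Tc_i'\oplus\triv v_i\ \ (d_i\text{ odd}),
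\]
where $\Tc_i'$ has rank $d_i'$. Let $I$ be the set of $i$ for which $d_i$ is odd and at least $3$. For $J\subset I$ put $e_J=\prod_{i\in J}e(\Tc_i')$. We compute $A^*(W)$ in two ways.

Up to affine bundles, $W\to\SF_d(E)$ is the fibre product of the $\Tc_i^0$, $i\in I$. Proposition~\ref{prop_max} gives
\[
A^*(W)=\bigoplus_{J\subset I}A^*(\SF_d(E))\,e_J .
\]

The first $s-1$ of the vectors $v_i$ define a map $W\to V$. Up to affine bundles, this is the flag bundle of type $d'=(d_1',\dots,d_r',1)$ of the quotient of rank $2q+1$, where zero entries of $d'$ are omitted. Since $P_{d'}=\bigoplus_JP_d\,e_J$, Proposition~\ref{prop_max} gives
\[
A^*(W)=A^*(V)\otimes_{P_{2q+1}}P_{d'}=\bigoplus_{J\subset I}\big(A^*(V)\otimes_{P_{2q+1}}P_d\big)\,e_J .
\]

For each $i\in I$, let $\Gm$ act on $W$ by multiplying $v_i$ by $t$ and the generator of $\det\Tc_i'$ by $t^{-1}$. These actions commute, so they grade $A^*(W)$ by $(\Z/2)^I$. By the proof of Lemma~\ref{lem_theta}, the degree of $e_J$ is the characteristic function of $J$.

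The map to $\SF_d(E)$ is invariant. So the classes from $A^*(\SF_d(E))$ are invariant, and in particular so are those from $P_d$. The classes from $A^*(V)$ are invariant by Lemma~\ref{lem_inv}. Hence in each of the two decompositions the summand $J=\varnothing$ is the subring of invariant classes. The two summands therefore coincide.
\end{proof}

Together with Proposition~\ref{prop_max}, this covers all special linear flag bundles. For the trivial bundle, Proposition~\ref{prop_Stiefel} makes the answer explicit.

\begin{cor}
Let $s\ge1$ and $C_d=P_d/(\prod p(\Tc_i)-1)$. Then $A^*(\SF_d(\triv^n))$ is a free module over $A^*(pt)\otimes C_d$. A basis is given by the square-free products of the $z_j$ with $q<j<n/2$, together with $z$ if $n$ is even. If $s\le2$, or if $2$ is invertible on $S$, the ring is the exterior algebra over $A^*(pt)\otimes C_d$ on these classes. \qed
\end{cor}

In particular, we obtain the Grassmannians excluded in \cite{An1}, over any $S$ and for any bundle. Let $g_j\in\Z[p_1,\dots,p_a]$ be the component of degree $4j$ of $(1+p_1+\dots+p_a)^{-1}$.

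\begin{cor}
Let $E$ be a special linear bundle of rank $2m$ over a smooth scheme, and let $a+b=m-1$ with $a,b\ge0$. Then
\[
A^*(SGr(2a+1,E))\cong A^*(E^0)[p_1,\dots,p_a,p_1',\dots,p_b']/(p\,p'-p(E)),
\]
where $p$ and $p'$ are the total Pontryagin classes of the two tautological bundles. For the trivial bundle,
\[
A^*(SGr(2a+1,2m))\cong A^*(pt)[p_1,\dots,p_a,z]/(g_{m-a},\dots,g_{m-1},\,z^2)
\]
with $\deg z=2m-1$. \qed
\end{cor}

\end{document}
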